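\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ch}{\Omega^{ch}_X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E_t}
\newcommand{\PP}{\mathbb P_t}
\newcommand{\Ca}{\mathsf C}

\begin{document}
\pagestyle{plain}
\title{The Global Sections of Chiral de Rham Complexes on Manifolds of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of the space of global sections of the chiral de Rham complex is determined for every projective manifold $X$ of general type. Up to bounded factors it is given by Cardy's formula with central charge $3\dim X$, and this characterizes general type among non-uniruled manifolds. For compact quotients of bounded symmetric domains, exact asymptotics are obtained in every cohomological degree.
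\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold $X$ a sheaf of vertex superalgebras $\ch=\bigoplus_{k\ge0}\ch[k]$, the chiral de Rham complex. Here $k$ is the conformal weight, and $\ch[0]$ is the sheaf of holomorphic forms. The cohomology of $\ch$ refines the elliptic genus \cite{BL}, and for Calabi-Yau manifolds it describes the half-twisted sigma model at large volume \cite{Ka}.

The vertex algebra $\Gamma(X,\ch)$ has been described only for manifolds with very special geometry. Projective spaces were treated in \cite{MS}, compact Ricci-flat K\"ahler manifolds by Song and by Linshaw and Song in \cite{S,LS}, and modular curves by Dai in \cite{Da}. Song and Xie \cite{SX} adapted the method of \cite{S} to Hermitian locally symmetric spaces and carried out the calculation for curves of genus $g\ge2$. In the Ricci-flat case a global section is determined by its value at one point. On a curve of genus $g\ge2$ there are many more sections, and their number depends on $g$. It is natural to ask how large $\Gamma(X,\ch)$ is when $X$ has no special geometry, and what its size says about $X$.

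Let $n=\dim X$. The answer is expressed by
\begin{equation*}
\Ca_n(k)=\Big(\frac{n}{32k^3}\Big)^{1/4}e^{\pi\sqrt{2nk}}.
\end{equation*}
This is Cardy's density of states $(c/96k^3)^{1/4}e^{2\pi\sqrt{ck/6}}$ for a conformal field theory \cite{Ca}, at the central charge $c=3n$ of $n$ free superfields. We prove that if the canonical bundle $K_X$ is ample and $\vol(X)=c_1(K_X)^n$, then
\begin{equation*}
c_n\vol(X)\,\Ca_n(k)\le\dim\Gamma(X,\ch[k])\le C_n\vol(X)\,\Ca_n(k)\qquad(k\ge k_n),
\end{equation*}
where the positive constants $c_n,C_n,k_n$ depend only on $n$ (Theorem \ref{thm:ample}). With constants depending on $X$, the same holds for every projective manifold of general type. If $X$ is neither uniruled nor of general type, the dimension is $O(k^{-1/2}\Ca_n(k))$. So the character of $\Gamma(X,\ch)$ decides whether a non-uniruled manifold is of general type (Theorem \ref{thm:general}). For compact quotients of bounded symmetric domains of any rank, we compute the limit of $\dim H^q(X,\ch[k])/\Ca_n(k)$ for every $q$ (Theorem \ref{thm:symmetric}). We do not prove that this limit exists in general, and for uniruled manifolds we obtain only the upper bound.

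The main difficulty is the lower bound. The sheaf $\ch[k]$ is filtered by tensor bundles, but the tangent and cotangent bundles enter almost symmetrically, so the positivity of $K_X$ cancels. Moreover $\ch$ is not an $\cO_X$-module, so it cannot be twisted by an ample bundle. We use a jet differential to construct a subsheaf of $\ch$ whose graded pieces are twisted by an ample bundle, with a twist that grows with the number of $\beta$'s. A count of monomials shows that almost all of this subsheaf can be made positive while it retains a fixed proportion of the rank. The jet differentials we need go back to Green and Griffiths \cite{GG}, and they exist on all manifolds of general type by a theorem of Demailly \cite{De3}. Cohomology estimates for Schur bundles were applied to jet differentials by Merker \cite{Me}. Our count uses the model of random partitions of Fristedt \cite{Fr}, and the distribution of the number of parts found by Erd\H{o}s and Lehner \cite{EL}.

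Section \ref{sec:cdr} recalls the chiral de Rham complex and constructs the subsheaf. Section \ref{sec:tensor} estimates the cohomology of tensor bundles and counts monomials. Section \ref{sec:general} treats manifolds of general type. Section \ref{sec:symmetric} treats locally symmetric spaces, and ends with a counterexample to a conjecture in \cite{SX}.

\section{Chiral de Rham Complex}\label{sec:cdr}

Throughout, $X$ is a connected complex projective manifold of dimension $n\ge1$, and $h^q$ denotes $\dim H^q$.

\subsection{The local description}
We follow \cite{MSV}. Let
\begin{equation*}
W=\mathbb C[\gamma^i_{-j},\beta^i_{-j}]\otimes\Lambda[c^i_{1-j},b^i_{-j}],\qquad 1\le i\le n,\quad j\ge1.
\end{equation*}
A variable with lower index $-j$ has conformal weight $j$, and $[k]$ denotes the part of conformal weight $k$. In a chart $(U,x^1,\dots,x^n)$ we have $\ch(U)=\cO(U)\otimes W$. The generating fields are
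\begin{gather*}
\gamma^i(z)=\sum_j\gamma^i_jz^{-j},\qquad \beta^i(z)=\sum_j\beta^i_jz^{-j-1},\\
c^i(z)=\sum_jc^i_jz^{-j},\qquad b^i(z)=\sum_jb^i_jz^{-j-1}.
\end{gather*}
The variables of $W$ and $\gamma^i_0=x^i$ act by multiplication. The other modes are partial derivatives; in particular $\gamma^i_j=-\partial/\partial\beta^i_{-j}$ for $j>0$. The field of $f\in\cO(U)$ is the Taylor expansion of $f(\gamma(z))$ at $\gamma_0=x$.

Let $\tilde x^i=f^i(x)$ be new coordinates, $f^i_l=\partial\tilde x^i/\partial x^l$ and $g^l_i=\partial x^l/\partial\tilde x^i$. Summing over repeated indices, the new fields are
\begin{equation}\label{eqn:change}
\begin{gathered}
\tilde\gamma^i=f^i(\gamma),\qquad \tilde c^i=f^i_l(\gamma)c^l,\qquad \tilde b^i=g^l_i(\gamma)b^l,\\
\tilde\beta^i={:}\beta^lg^l_i(\gamma){:}+(\partial_rg^l_i)(\gamma)\,{:}c^rb^l{:}\,.
\end{gathered}
\end{equation}

The group $GL_n$ acts on $W$. For a fixed lower index, the $\gamma$'s and the $c$'s span copies of the standard representation, and the $\beta$'s and the $b$'s span copies of its dual. For a representation $M$ of $GL_n$, let $M_X$ be the vector bundle associated with $M$ and the cotangent bundle $\Omega^1_X$.

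\subsection{Jet differentials and a filtration}
Let $W^{(p)}$ be the span of the monomials containing exactly $p$ variables $\beta$. Put
\begin{equation*}
F_p(U)=\bigoplus_{p'\le p}\cO(U)\otimes W^{(p')},\qquad \gr_p=F_p/F_{p-1}.
\end{equation*}
By \eqref{eqn:change}, the modes of $\tilde\gamma,\tilde b,\tilde c$ preserve $F_p$, and those of $\tilde\beta$ map $F_p$ to $F_{p+1}$. So $F_p$ is a globally defined subsheaf of $\ch$.

Let $W^\gamma=\mathbb C[\gamma^i_{-j}]$. The spaces $\cO(U)\otimes W^\gamma$ form a sheaf $\cJ\subset\ch$ of commutative vertex algebras. Since $\gamma^i_{-j}=\partial^jx^i/j!$, the vector bundle $\cJ[w]$ is the Green--Griffiths bundle of jet differentials of weighted degree $w$ and arbitrary order.

\begin{lemma}\label{lem:mode}
Let $U$ be a chart and $P\in\cJ(U)$. Then $P_{(-1)}=P+\Theta$, where $P$ acts on $\cO(U)\otimes W$ by multiplication, $\Theta$ commutes with $P$, and $\Theta F_p\subset F_{p-1}$.
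\end{lemma}

\begin{proof}
The field of $P$ is a series in the commuting modes $\gamma^i_j$. The terms containing no $\gamma^i_j$ with $j>0$ form a power series in $z$, whose constant term is multiplication by $P$. Every other term is an element of $\cJ(U)$ times a nonempty product of operators $\partial/\partial\beta^i_{-j}$.
\end{proof}

Thus the $(-1)$-product makes $\gr_p$ a locally free $\cJ$-module. In particular $\gr_p[k]$ is a vector bundle. The next lemma is a form of the filtration in \cite{MSV}.

\begin{lemma}\label{lem:filtration}
The bundle $\gr_p[k]$ has a finite filtration by subbundles with associated graded bundle $W^{(p)}[k]_X$. Likewise $\cJ[w]$ has one with associated graded bundle $W^\gamma[w]_X$.
\end{lemma}

\begin{proof}
Filter by the powers of the ideal $\bigoplus_{w>0}\cJ[w]$. In a chart this is the filtration by the number of variables $\gamma$. Consider the action of a variable of the new chart on $\bigoplus_p\gr_p$. By \eqref{eqn:change} it is the linear combination of old variables given by $f^i_l(x)$ or $g^l_i(x)$, plus terms which create more $\gamma$'s. The latter vanish on the associated graded sheaf.
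\end{proof}

\subsection{A twisted subsheaf}

\begin{proposition}\label{prop:subsheaf}
Let $H$ be a line bundle, $P$ a nonzero section of $\cJ[w]\otimes H^{-1}$, and $p_0\ge0$ an integer. There is a graded subsheaf of vector spaces $\cS\subset\ch$ such that
\begin{equation*}
\frac{\cS[k]\cap F_p}{\cS[k]\cap F_{p-1}}\cong H^m\otimes\gr_p[k-mw],\qquad m=\max(p-p_0,0).
\end{equation*}
\end{proposition}

\begin{proof}
On a chart $U$ with a trivialization of $H$, regard $P$ as an element of $\cJ(U)$. We claim that
\begin{equation}\label{eqn:S}
\sum_{m\ge0}(P_{(-1)})^mF_{p_0+m}=\sum_{m\ge0}P^mF_{p_0+m}.
\end{equation}
By Lemma \ref{lem:mode}, $(P_{(-1)})^m=\sum_i\binom miP^{m-i}\Theta^i$, and $\Theta^iF_{p_0+m}\subset F_{p_0+m-i}$. This gives one inclusion. Expanding $P^m=(P_{(-1)}-\Theta)^m$ gives the other.

The left side of \eqref{eqn:S} does not depend on the coordinates. The right side is unchanged when $P$ is multiplied by a unit, so it does not depend on the trivialization. Hence these subsheaves glue to a subsheaf $\cS$. In the chart,
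\begin{equation*}
\cS=\bigoplus_pP^{\max(p-p_0,0)}\big(\cO_U\otimes W^{(p)}\big).
\end{equation*}
So the $p$-th graded piece of $\cS$ is the image of $P^m:H^m\otimes\gr_p\to\gr_p$. This map is injective because the stalks of $\cJ$ are integral domains, and it raises the conformal weight by $mw$.
\end{proof}

We will use two consequences of the long exact sequence. For a finitely filtered sheaf with coherent graded pieces, $h^q$ is at most the sum of the $h^q$ of the pieces, and $h^0-h^1$ is at least the sum of their $h^0-h^1$.

\section{Tensor bundles corresponding to chiral de Rham complexes}\label{sec:tensor}

Call a very ample line bundle $H$ \emph{admissible} if $\Omega^1_X\otimes H$ and $T_X\otimes H$ are globally generated. Every high power of an ample bundle is admissible. Fix an admissible $H$, and write $\delta=c_1(H)^n$ and $E(m)=E\otimes H^m$. The letters $c,C$ denote positive constants which depend only on $n$ and may change from line to line.

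\subsection{Cohomology of tensor bundles}
Let $S_\lambda$ be the irreducible representation of $GL_n$ with highest weight $\lambda\in\mathbb Z^n$, and let $|\lambda|$ be the Euclidean norm. Choose smooth subvarieties $X=Y_n\supset\dots\supset Y_0$, each a hyperplane section of the preceding one for $H$.

\begin{lemma}\label{lem:schur}
There is an integer $0<m_0\le C(1+|\lambda|)$ such that every direct summand $E$ of $(S_\lambda)_X$, of rank $r$, has the following properties.

(i) If $|m|\le m_0$, then $h^q(Y_d,E(m))\le\delta r(2m_0+1)^d$ for all $q$ and $d$.

(ii) If $m\ge m_0$, then $h^q(X,E(m))=0$ for $q>0$, and $h^0(X,E(m))\ge\delta r\binom{m-m_0}{n}$.
\end{lemma}

\begin{proof}
Let $\ell=\max|\lambda_i|$ and $m_0=3n\ell+2n^2+2n+1$. Then $\lambda'=\lambda+(\ell,\dots,\ell)$ is a partition of some $s\le2n\ell$. Put $V=\Omega^1_X(1)$. On $Y_d$ we have
\begin{gather*}
(S_\lambda)_X(m)=K_{Y_d}\otimes S_{\lambda'}V\otimes(\det V)^n\otimes L,\\
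L=H^{m-s-n^2-n+d}\otimes K_X^{-\ell-n-1}.
\end{gather*}
Since $K_X^{-1}(n)=\det(T_X(1))$ is globally generated, $L$ is ample for $m\ge m_0$. For $V$ globally generated of rank $n$ and $L$ ample, a bundle of this form has no higher cohomology. This is Kodaira vanishing on the flag bundle of $V$, see \cite{De1}. Thus $H^q(Y_d,E(m))=0$ for $q>0$ and $m\ge m_0$.

The dual of $E$ is a summand of a tensor product of at most $n\ell$ factors $T_X$ or $\Omega^1_X$. So $E$ is a subbundle of a sum of copies of $H^{n\ell}$. Thus $H^0(Y_d,E(m))=0$ for $d>0$ and $m<-m_0$.

Now use the sequences $0\to E(j-1)|_{Y_d}\to E(j)|_{Y_d}\to E(j)|_{Y_{d-1}}\to0$. For $|m|\le m_0$ and $q>0$ they give
\begin{align*}
h^0(Y_d,E(m))&\le\sum_{j=-m_0}^{m}h^0(Y_{d-1},E(j)),\\
h^q(Y_d,E(m))&\le\sum_{j=m+1}^{m_0}h^{q-1}(Y_{d-1},E(j)).
\end{align*}
For $m\ge m_0$ they give $h^0(Y_d,E(m))\ge\sum_{j=m_0+1}^mh^0(Y_{d-1},E(j))$. Since $Y_0$ consists of $\delta$ points, both estimates follow by induction on $d$.
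\end{proof}

For a representation $M$ of $GL_n$, let
\begin{equation*}
\|M\|_s=\sum_\mu(1+|\mu|)^s,
\end{equation*}
where $\mu\in\mathbb Z^n$ runs over all weights of the diagonal torus in $M$, with multiplicity.

\begin{lemma}\label{lem:casimir}
For $s\ge n$ we have $(1+|\lambda|)^s\dim S_\lambda\le C^s\|S_\lambda\|_s$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so assume $s\ge2$. The Casimir element $\sum E_{ij}E_{ji}$ acts on $S_\lambda$ by $|\lambda|^2+\sum_{i<j}(\lambda_i-\lambda_j)\ge|\lambda|^2$. By invariance of the trace form, $2\tr(E_{ij}E_{ji})=\tr\big((E_{ii}-E_{jj})^2\big)$ for $i\ne j$. Taking the trace of the Casimir element gives
\begin{equation*}
|\lambda|^2\dim S_\lambda\le\sum_\mu\Big(|\mu|^2+\sum_{i<j}(\mu_i-\mu_j)^2\Big)\le(n+1)\sum_\mu|\mu|^2.
\end{equation*}
H\"older's inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:morse}
For every representation $M$ of $GL_n$ and every $m\ge0$,
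\begin{gather*}
h^q(X,M_X)\le C\delta\|M\|_n,\\
(h^0-h^1)(X,M_X(m))\ge\delta\big(c\,m^n\dim M-C\|M\|_n\big).
\end{gather*}
\end{corollary}

\begin{proof}
We may assume $M=S_\lambda$. The first inequality follows from Lemmas \ref{lem:schur} and \ref{lem:casimir}. If $m\ge2(m_0+n)$, the second follows from Lemma \ref{lem:schur}(ii), with $c=1/(2^nn!)$. Otherwise both $h^1$ and $\delta m^n\dim M$ are at most $C\delta\|M\|_n$.
\end{proof}

\subsection{Counting monomials}
For $t>0$, give each monomial $v$ of $W$ a probability proportional to $e^{-t\wt(v)}$, where $\wt$ is the conformal weight. Write $\PP$ and $\EE$ for probability and expectation. The exponents of the different variables are independent.

A monomial is \emph{bosonic} if it involves only $\beta$'s and $\gamma$'s. Let $u$ be the bosonic factor of $v$. Let $N^i_\gamma$ and $N^i_\beta$ be its total degrees in the variables $\gamma^i_{-j}$ and $\beta^i_{-j}$, $j\ge1$. The torus weight $\mu(u)$ has coordinates $N^i_\gamma-N^i_\beta$.

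\begin{lemma}\label{lem:moments}
Let $N$ be one of the $2n$ independent, identically distributed variables $N^i_\gamma,N^i_\beta$, and let $s$ be a positive integer. As $t\to0$:

(i) $\bar N:=\EE N=t^{-1}(\log t^{-1}+O(1))$, and $\EE|N-\bar N|^s=O(t^{-s})$. In particular $\EE|\mu(u)|^s=O(t^{-s})$.

(ii) $\EE e^{-stN}\le s!\,t^s$.

(iii) $\wt(u)$ has mean $n\pi^2/3t^2+O(t^{-1})$ and variance $O(t^{-3})$.
\end{lemma}

\begin{proof}
For $y<t$,
\begin{equation*}
\EE e^{yN}=\prod_{j\ge1}\frac{1-e^{-jt}}{1-e^{y-jt}}=\exp\sum_{l\ge1}\frac{e^{ly}-1}{l(e^{lt}-1)}.
\end{equation*}
So the $r$-th cumulant of $N$ is $\sum_ll^{r-1}/(e^{lt}-1)$. Comparison with an integral shows that it is $t^{-1}(\log t^{-1}+O(1))$ for $r=1$ and $O(t^{-r})$ for $r\ge2$. This bounds the even central moments and proves (i). For $y=-st$ the product telescopes to $\prod_{j=1}^s(1-e^{-jt})$, which proves (ii). The mean and variance in (iii) are $2n\sum j/(e^{jt}-1)$ and $2n\sum j^2e^{jt}/(e^{jt}-1)^2$, and we again compare with integrals.
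\end{proof}

Let $r_k=\dim W[k]$. Let $f_a$ be the number of monomials of conformal weight $a$ in the $b$'s and $c$'s, with $f_a=0$ for $a<0$. Then
\begin{equation*}
\sum r_kz^k=2^n\prod_{j\ge1}\Big(\frac{1+z^j}{1-z^j}\Big)^{2n},\qquad \sum f_az^a=2^n\prod_{j\ge1}(1+z^j)^{2n}.
\end{equation*}
Whenever a conformal weight $k\ge1$ is given, we take
\begin{equation*}
t=\pi\sqrt{n/2k}.
\end{equation*}
The theorem of Meinardus \cite[Theorem 6.2]{An}, applied to these products, gives
\begin{equation}\label{eqn:rank}
r_k\sim(t/2\pi)^n\,\Ca_n(k),\qquad f_a\asymp(1+a)^{-3/4}e^{\pi\sqrt{2na/3}}\quad(a\ge0).
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants.

\begin{lemma}\label{lem:psi}
For each $k$ there is a function $\psi$ on $\mathbb Z$ with $0\le\psi\le C$ such that
\begin{equation*}
f_{k-\wt(u)-y}=r_k\,\PP(u)\,e^{-ty}\,\psi(k-\wt(u)-y)
\end{equation*}
for every bosonic monomial $u$ and every integer $y$. On the range $|a-k/3|\le Bk^{3/4}$, with $k$ large, $\psi(a)$ is bounded below by a positive constant depending only on $n$ and $B$.
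\end{lemma}

\begin{proof}
The probability that the bosonic factor equals $u$ is $\PP(u)=e^{-t\wt(u)}/Z$, where
\begin{equation*}
Z=\prod_{j\ge1}(1-e^{-jt})^{-2n}\sim(t/2\pi)^ne^{n\pi^2/3t}=(t/2\pi)^ne^{2tk/3}.
\end{equation*}
The identity holds with $\psi(a)=f_ae^{t(k-a)}Z/r_k$. By \eqref{eqn:rank}, for $a\ge0$,
\begin{equation*}
\psi(a)\asymp\Big(\frac{k}{1+a}\Big)^{3/4}\exp\Big(-t\big(\sqrt a-\sqrt{k/3}\big)^2\Big).
\end{equation*}
For $a\ge k/12$ the first factor is bounded. For $a<k/12$ the second is at most $e^{-c\sqrt k}$. On the stated range both factors are bounded below.
\end{proof}

A monomial of conformal weight at most $k$ contains at most $C\sqrt k$ odd variables, since they are distinct. So its torus weight differs from $\mu(u)$ by at most $Ct^{-1}$. Lemma \ref{lem:psi} with $y=0$ and Lemma \ref{lem:moments}(i) give
\begin{equation}\label{eqn:norm}
\|W[k]\|_s=O(r_kt^{-s})
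\end{equation}
for each $s$. Combining this with Lemma \ref{lem:filtration}, Corollary \ref{cor:morse} and \eqref{eqn:rank}, we obtain the upper bound.

\begin{proposition}\label{prop:upper}
For all $q\ge0$ and $k\ge1$, we have $h^q(X,\ch[k])\le C\delta\,\Ca_n(k)$.
\end{proposition}

\section{Global Sections on Manifolds of General Type}\label{sec:general}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $H$ be admissible and suppose that $H^0(X,\cJ[w]\otimes H^{-1})\ne0$. There are positive constants $c(n,w)$ and $k(n,w)$ such that
\begin{equation*}
h^0(X,\ch[k])\ge c(n,w)\,\delta\,\Ca_n(k)\qquad\text{for }k\ge k(n,w).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\theta>0$ be a constant to be chosen below. For large $k$ the integer
\begin{equation*}
p_0=\big\lfloor t^{-1}(n\log t^{-1}-\theta)\big\rfloor
\end{equation*}
is positive. Let $\cS$ be the corresponding subsheaf of Proposition \ref{prop:subsheaf}. For a bosonic monomial $u$ put
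\begin{equation*}
p=\sum_iN^i_\beta,\qquad m=\max(p-p_0,0),\qquad \zeta=tp-n\log t^{-1}.
\end{equation*}
Then $tm\ge\zeta+\theta$. If $\zeta+\theta\ge0$ and $t\le1$, then also $tm\le\zeta+\theta+1$.

By Lemma \ref{lem:filtration}, $\cS[k]$ has a finite filtration whose associated graded sheaf is the sum over $p$ of the bundles $W^{(p)}[k-mw]_X(m)$. A given $u$ is the bosonic factor of exactly $f_{k-\wt(u)-mw}$ monomials in these representations. Hence Corollary \ref{cor:morse} and Lemma \ref{lem:psi} give
\begin{equation}\label{eqn:main}
h^0(X,\ch[k])\ge(h^0-h^1)(X,\cS[k])\ge\delta r_k(cI_1-CI_2),
\end{equation}
where, with $\psi$ evaluated at $k-\wt(u)-mw$,
\begin{equation*}
I_1=\EE\big[e^{-wtm}\,\psi\,m^n\big],\qquad I_2=\EE\big[e^{-wtm}\,\psi\,(t^{-1}+|\mu(u)|)^n\big].
\end{equation*}

We first bound $I_2$. By Lemma \ref{lem:moments}(ii) and independence,
\begin{equation*}
\EE e^{-2w\zeta}=t^{-2wn}\big(\EE e^{-2wtN}\big)^n\le((2w)!)^n.
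\end{equation*}
Also $e^{-wtm}\le e^{-w\theta}e^{-w\zeta}$ and $\psi\le C$. The Cauchy--Schwarz inequality and Lemma \ref{lem:moments}(i) therefore give
\begin{equation*}
I_2\le C_1e^{-w\theta}t^{-n},
\end{equation*}
where $C_1$ depends only on $n$ and $w$.

Next we bound $I_1$. By Lemma \ref{lem:moments}(i), (iii) and Chebyshev's inequality, there is a constant $B$, depending only on $n$, such that the event
\begin{equation*}
|\zeta|\le B,\qquad|\wt(u)-2k/3|\le Bk^{3/4}
\end{equation*}
has probability at least $1/2$. Assume $\theta>B$. On this event,
\begin{equation*}
\theta-B\le tm\le\theta+B+1.
\end{equation*}
In particular $mw\le k^{3/4}$ once $k$ is large in terms of $n,w,\theta$. The argument of $\psi$ is then within $(B+1)k^{3/4}$ of $k/3$, so $\psi\ge c$. Therefore
\begin{equation*}
I_1\ge c_1(\theta-B)^ne^{-w\theta}t^{-n},
\end{equation*}
where $c_1>0$ depends only on $n$ and $w$.

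Since $c_1$ and $C_1$ do not depend on $\theta$, we can fix $\theta=\theta(n,w)$ so large that $cI_1-CI_2\ge e^{-w\theta}t^{-n}$. The proposition follows from \eqref{eqn:main} and \eqref{eqn:rank}.
\end{proof}

\subsection{Manifolds with ample canonical bundle}
To obtain constants depending only on $n$, we need to control $H$ and $w$.

\begin{lemma}\label{lem:uniform}
There are positive integers $a$ and $w$, depending only on $n$, with the following property. If $K_X$ is ample, then $H=K_X^a$ is admissible and $H^0(X,\cJ[w]\otimes H^{-1})\ne0$.
\end{lemma}

\begin{proof}
By \cite{De2} there is an $l$, depending only on $n$, such that $K_X^j$ is very ample for all $j\ge l$. Then $\Omega^1_X\otimes K_X^{2l}$ is globally generated, because $\Omega^1(2)$ is globally generated on projective space. Since $T_X=\Omega^{n-1}_X\otimes K_X^{-1}$, the bundle $H=K_X^a$ is admissible for $a=(2n+1)l$.

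Let $m\ge0$ and $M=W^\gamma[w]\otimes\det^{-a(m+1)}$. Then $M_X(m)=W^\gamma[w]_X\otimes H^{-1}$. By Lemma \ref{lem:filtration} and Corollary \ref{cor:morse}, $h^0(X,\cJ[w]\otimes H^{-1})\ge\delta\sigma_w$, where
\begin{equation*}
\sigma_w=\sum_v\Big(c\,m^n-C\big(1+|\mu(v)-a(m+1)(1,\dots,1)|\big)^n\Big)
\end{equation*}
and $v$ runs over the monomials of $W^\gamma[w]$. The number $\sigma_w$ depends only on $n$, $m$ and $w$.

For small $t>0$ take $m=\lfloor\bar N/a\rfloor$. Up to a positive factor, $\sum_we^{-tw}\sigma_w$ is the expectation of the summand with $\mu_i=N^i_\gamma$. By Lemma \ref{lem:moments}(i), this expectation is at least $c(t^{-1}\log t^{-1})^n-Ct^{-n}$. Fix $t=t(n)$ for which it is positive. Then $\sigma_w>0$ for some $w$, and the least such $w$ depends only on $n$.
\end{proof}

\begin{theorem}\label{thm:ample}
For every $n$ there are positive constants $c_n$, $C_n$ and $k_n$ such that, for every $n$-dimensional projective manifold $X$ with ample canonical bundle and every $k\ge k_n$,
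\begin{equation*}
c_n\vol(X)\,\Ca_n(k)\le\dim\Gamma(X,\ch[k])\le C_n\vol(X)\,\Ca_n(k).
\end{equation*}
\end{theorem}

\begin{proof}
Take $H$ and $w$ from Lemma \ref{lem:uniform}, so that $\delta=a^n\vol(X)$. Apply Propositions \ref{prop:upper} and \ref{prop:lower}.
\end{proof}

\subsection{A characterization of general type}
We use the following known results.

\begin{theorem}\label{thm:known}
(i) \cite[Theorem 0.5]{De3} If $X$ is of general type and $H$ is very ample, then $H^0(X,\cJ[w]\otimes H^{-1})\ne0$ for some $w$.

(ii) \cite{BDPP} If $X$ is not uniruled, then $K_X$ is pseudo-effective.

(iii) \cite[Theorem 1.3]{CP} If $K_X$ is pseudo-effective, then every torsion-free quotient of a tensor power of $\Omega^1_X$ has pseudo-effective determinant.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $X$ be a projective manifold of dimension $n$.

(i) If $X$ is of general type, then $\dim\Gamma(X,\ch[k])\asymp\Ca_n(k)$ as $k\to\infty$.

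(ii) If $X$ is neither uniruled nor of general type, then $\dim\Gamma(X,\ch[k])=O(k^{-1/2}\Ca_n(k))$.
\end{theorem}

\begin{proof}
Fix an admissible $H$. Part (i) follows from Theorem \ref{thm:known}(i) and Propositions \ref{prop:upper} and \ref{prop:lower}.

In case (ii), $K_X$ is pseudo-effective. We claim that $H^0(X,(S_\lambda)_X(-1))=0$ for all $\lambda$. With $\ell$ and $s$ as in the proof of Lemma \ref{lem:schur}, a nonzero section would embed the big line bundle $H\otimes K_X^\ell$ in $(\Omega^1_X)^{\otimes s}$. This forces $s>0$. The saturation of the image is a big line bundle, and the quotient has pseudo-effective determinant by Theorem \ref{thm:known}(iii). So the determinant of $(\Omega^1_X)^{\otimes s}$ is big. It is a positive power of $K_X$, which contradicts the hypothesis.

Thus the sections of $(S_\lambda)_X$ restrict injectively to $Y_{n-1}$, and Lemma \ref{lem:schur}(i) gives
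\begin{equation*}
h^0(X,(S_\lambda)_X)\le C\delta(1+|\lambda|)^{n-1}\dim S_\lambda.
\end{equation*}
Sum over the irreducible summands of $W[k]$. By H\"older's inequality, Lemma \ref{lem:casimir} and \eqref{eqn:norm}, the sum is $O(r_kt^{1-n})$. By \eqref{eqn:rank} this is $O(k^{-1/2}\Ca_n(k))$.
\end{proof}

The exponent in (ii) is attained by an elliptic curve, for which $\dim\Gamma(X,\ch[k])=r_k$.

\section{Hermitian Locally Symmetric Spaces}\label{sec:symmetric}

Let $D=G/K$ be a bounded symmetric domain, where $G$ is the identity component of its automorphism group. Let $X=\Lambda\backslash D$ for a torsion-free cocompact lattice $\Lambda\subset G$. In this section constants may depend on $X$.

\subsection{Automorphic vector bundles}
Write $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ for the complexified Lie algebra, where $\mathfrak p^+$ is the holomorphic tangent space. Choose a maximal torus of $K$ and a system of positive roots containing the roots of $\mathfrak p^+$. Let $\rho$ and $\rho_K$ be the half sums of the positive roots of $\mathfrak g$ and $\mathfrak k$. The Killing form identifies $\mathfrak s=i\operatorname{Lie}(K)$ with its dual, so weights are elements of $\mathfrak s$. The difference $\rho-\rho_K$ is central in $\mathfrak k$.

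For $\xi\in\mathfrak s$, let $A_\xi$ be the Hermitian operator by which $\xi$ acts on $\mathfrak p^+$. Define
\begin{equation*}
\Phi_q(\xi)=\begin{cases}|\det A_\xi|/\det A_\rho&\text{if $A_\xi$ has exactly $q$ positive eigenvalues},\\0&\text{otherwise}.\end{cases}
\end{equation*}
This function is continuous, $K$-invariant and positively homogeneous of degree $n$.

Let $V_\tau$ be the irreducible $K$-module with highest weight $\tau$, and $\cE_\tau$ the associated holomorphic bundle on $X$. The Dolbeault cohomology of $\cE_\tau$ decomposes according to the irreducible constituents of $L^2(\Lambda\backslash G)$. The following result is standard, see \cite{HP,Sc,Ha}.

\begin{theorem}\label{thm:discrete}
There is a constant $B_0$ with the following property. Call $\tau$ regular if $|\langle\tau+\rho,\alpha\rangle|>B_0$ for all roots $\alpha$ of $\mathfrak g$. For regular $\tau$,
\begin{equation*}
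h^q(X,\cE_\tau)=|\chi(\cO_X)|\,\dim V_\tau\;\Phi_q(\tau+\rho).
\end{equation*}
Moreover $H^*(X,\cE_\tau)$ lies in the isotypic component of a single discrete series representation $\pi_\tau$, and distinct regular weights give inequivalent representations.
\end{theorem}

Here $\pi_\tau$ is dual to the discrete series with Harish-Chandra parameter $\tau+\rho$, and the dimension formula is Hirzebruch proportionality.

\subsection{The distribution of highest weights}
Let $m_k(\tau)$ be the multiplicity of $V_\tau$ in $W[k]$, and let $\varepsilon=t/2\pi$. Define a $K$-invariant probability measure $\nu_k$ on $\mathfrak s$ by giving the orbit of $\varepsilon(\tau+\rho_K)$ the mass $m_k(\tau)\dim V_\tau/r_k$.

\begin{lemma}\label{lem:limit}
The measures $\nu_k$ have uniformly bounded moments of order $2n$. They converge weakly to a probability measure $\nu$ with
\begin{equation}\label{eqn:Ahat}
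\int_{\mathfrak s}e^{i\langle\xi,Y\rangle}d\nu(\xi)=\det\frac{A_Y/2}{\sinh(A_Y/2)},\qquad Y\in\mathfrak s.
\end{equation}
The measure $\nu$ has a real analytic density.
\end{lemma}

\begin{proof}
If $V_\tau\subset S_\lambda$, then $|\tau|\le C|\lambda|$. So the moments are bounded by Lemma \ref{lem:casimir} and \eqref{eqn:norm}.

Fix $Y$. By Kirillov's character formula, the Fourier transform of $\nu_k$ at $Y$ equals $r_k^{-1}\tr(e^{i\varepsilon Y}|W[k])$ times a factor tending to $1$. Choose a basis in which $A_Y$ is diagonal, with eigenvalues $y=(y_1,\dots,y_n)$. The normalized trace is the average of $e^{-i\varepsilon\mu\cdot y}$ over the monomials of $W[k]$, where $\mu$ is the torus weight. Fix $J$ and write $\mu=\mu'+\mu''+\mu'''$. The three parts come from the bosonic variables of conformal weight at most $J$, the other bosonic variables, and the odd variables.

The number of monomials in $W[k]$ divisible by a given bosonic monomial of conformal weight $a$ is $r_{k-a}$. By \eqref{eqn:rank}, $r_{k-a}/r_k\sim e^{-ta}$ for $a=O(\sqrt k)$. So the exponents of the bosonic variables of conformal weight $j\le J$, multiplied by $\varepsilon$, converge jointly to independent exponential variables with means $1/2\pi j$. Hence the average of $e^{-i\varepsilon\mu'\cdot y}$ tends to
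\begin{equation*}
\prod_{l=1}^n\prod_{j=1}^J\Big(1+\frac{y_l^2}{4\pi^2j^2}\Big)^{-1}.
\end{equation*}

Under $\PP$, the exponent of a bosonic variable of conformal weight $j$ has variance at most $(jt)^{-2}$, and $\mu''$ has mean zero. By Lemma \ref{lem:psi}, the average of $|\varepsilon\mu''|^2$ over $W[k]$ is at most $C/J$.

Under $\PP$, each coordinate of $\mu'''$ is a sum of independent variables bounded by $1$, with total mean $1/2$ and total variance $O(t^{-1})$. So $\EE|\varepsilon\mu'''|^4=O(t^2)$. By \eqref{eqn:rank}, a monomial has conformal weight $k$ with probability $\asymp t^{3/2}$. Hence the average of $|\varepsilon\mu'''|^4$ over $W[k]$ is $O(t^{1/2})$.

Letting $k\to\infty$ and then $J\to\infty$, we see that the Fourier transforms converge to the right side of \eqref{eqn:Ahat}. L\'evy's continuity theorem gives the weak convergence. Since $\mathfrak k$ acts faithfully on $\mathfrak p^+$, the right side of \eqref{eqn:Ahat} decays exponentially. So $\nu$ has a real analytic density.
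\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:symmetric}
For $0\le q\le n$,
\begin{equation*}
\lim_{k\to\infty}\frac{\dim H^q(X,\ch[k])}{\Ca_n(k)}=|\chi(\cO_X)|\int_{\mathfrak s}\Phi_q\,d\nu.
\end{equation*}
The integral is positive and depends only on $D$ and $q$.
\end{theorem}

\begin{proof}
Put
\begin{equation*}
R^q_k=\sum_{\tau\text{ regular}}m_k(\tau)h^q(X,\cE_\tau),\qquad \eta_k=\sum_{\tau\text{ not regular}}\ \sum_jm_k(\tau)h^j(X,\cE_\tau).
\end{equation*}
By \cite{S} and \cite[Theorem 3.2 and Lemma 3.1]{SX}, the cohomology of $\ch[k]$ is computed by the $(0,*)$-forms with values in $W[k]_X$, with a differential $\bar\partial+D_1+D_2$. Here we use the metric to identify the antiholomorphic bundle of \cite{SX} with $W[k]_X$. The operator $D_j$ is induced by a $G$-invariant differential operator, and it lowers the number of $\beta$'s minus the number of $\gamma$'s by $j$. So there is a spectral sequence from $\bigoplus_\tau H^*(X,\cE_\tau)^{\oplus m_k(\tau)}$ to $H^*(X,\ch[k])$. It splits according to the isotypic components of $L^2(\Lambda\backslash G)$.

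Consider one component, and let $e^q$ be the dimension of its first page in total degree $q$. The dimension of its limit in degree $q$ lies between $e^q-e^{q-1}-e^{q+1}$ and $e^q$. By Theorem \ref{thm:discrete}, regular weights contribute to this component in at most one degree. Summing over the components gives
\begin{equation*}
\big|h^q(X,\ch[k])-R^q_k\big|\le\eta_k.
\end{equation*}

The orbits attached to non-regular weights lie within distance $O(\varepsilon)$ of the set of elements of $\mathfrak s$ which are singular in $\mathfrak g$. That set is closed and has $\nu$-measure zero. So the $\nu_k$-mass of these orbits tends to $0$. If $V_\tau\subset S_\lambda$, then $\cE_\tau$ is a holomorphic direct summand of $(S_\lambda)_X$, and Lemma \ref{lem:schur}(i) gives $h^j(X,\cE_\tau)\le C(1+|\lambda|)^n\dim V_\tau$. The Cauchy--Schwarz inequality, Lemma \ref{lem:casimir} and \eqref{eqn:norm} with $s=2n$ now show that $\eta_k=o(r_k\varepsilon^{-n})$.

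By Theorem \ref{thm:discrete} and the homogeneity of $\Phi_q$,
\begin{equation*}
R^q_k=|\chi(\cO_X)|\,r_k\varepsilon^{-n}\int\Phi_q\big(\xi+\varepsilon(\rho-\rho_K)\big)\,d\nu_k(\xi),
\end{equation*}
where the integral is over the orbits attached to regular weights. By Lemma \ref{lem:limit} the integral tends to $\int\Phi_q\,d\nu$. Since $r_k\varepsilon^{-n}\sim\Ca_n(k)$, the formula follows.

Finally, choose $\xi$ such that $A_\xi$ has distinct eigenvalues. By adding a multiple of the central element which acts as $1$ on $\mathfrak p^+$, we can make exactly $q$ of them positive and the others negative. So $\Phi_q>0$ on a nonempty open set. As $\nu$ has a real analytic density, the integral is positive.
\end{proof}

\subsection{Curves}
Let $X$ be a curve of genus $g\ge2$, let $\alpha$ be the positive root, and write $\xi=y\alpha$. By \eqref{eqn:Ahat}, $d\nu=\frac\pi2\cosh^{-2}(\pi y)\,dy$, and $\Phi_0=2\max(-y,0)$. So the vertex algebra calculated in \cite{SX} satisfies
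\begin{equation*}
\dim\Gamma(X,\ch[k])\sim\frac{(g-1)\log2}{\pi}\cdot\frac{e^{\pi\sqrt{2k}}}{(32k^3)^{1/4}}.
\end{equation*}

By \cite{SX}, this vertex algebra contains the subalgebra of the rank one $\beta\gamma-bc$ system annihilated by the vector fields $\partial_x$, $x\partial_x$ and $x^2\partial_x$. It is conjectured there that this subalgebra is generated by the Virasoro field and $b\,\partial\gamma$. The conjecture is false. A polynomial vector field $f\partial_x$ acts on the commutative subalgebra generated by $\gamma$ and $b$ as the derivation with $\gamma\mapsto f(\gamma)$ and $b\mapsto-f'(\gamma)b$. Consider
\begin{equation*}
\Sigma=\big(2\,\partial\gamma\,\partial^3\gamma-3(\partial^2\gamma)^2\big)\,b\,\partial b.
\end{equation*}
This is twice the Schwarzian derivative of $\gamma$, multiplied by the invariant element $(b\,\partial\gamma)\,\partial(b\,\partial\gamma)$. Hence $f\partial_x$ sends $\Sigma$ to $2f'''(\gamma)(\partial\gamma)^4\,b\,\partial b$. So $\Sigma$ is annihilated by the three vector fields above, but not by $x^3\partial_x$. The Virasoro field and $b\,\partial\gamma$ are annihilated by all polynomial vector fields, so $\Sigma$ is not in the subalgebra they generate.

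\end{document}
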